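\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\AMP}{\mathrm{AMP}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The hard phase of principal submatrix recovery for polynomial threshold and spectral estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
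We consider the estimation of a rank one signal with bounded i.i.d.\ entries in an $N\times N$ Gaussian matrix, and in particular the recovery of a hidden $\rho N\times\rho N$ principal submatrix. It is conjectured that no efficient algorithm improves on approximate message passing (AMP). The known low-degree lower bounds concern the mean squared error of a polynomial. They do not apply once the polynomial is normalized, thresholded, ranked or divided by another one. We prove the conjecture, with the exact error, for all of these operations applied to arbitrary polynomials of degree at most $N^{1/100}$. The bounds hold with high probability, for every bounded prior and every signal strength, and require no control of moments. They also cover spectral methods with a spectral gap, built from polynomial matrices of dimension up to $\exp(N^{1/400})$. For the hidden submatrix with elevated mean $\lambda/N$, all these estimators fail up to the message passing threshold $\lambda\sim1/(\sqrt e\rho)$. The proof exhibits a forbidden interval for the alignment between the signal and the derivatives of a polynomial.
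\end{abstract}

\section{Introduction}
This paper is about the limits of efficient estimation in the model
\begin{equation}\label{eq:model}
A=\frac{\lambda}{N}vv^T+W .
\end{equation}
Here $\lambda>0$ is fixed. The matrix $W$ is symmetric and independent of $v$, and its entries on and above the diagonal are independent centered Gaussians, of variance $1/N$ off the diagonal and $2/N$ on it. We fix $B\ge1$ and a probability measure $\pi$ on $[-B,B]$, and assume that the law of $v\in\R^N$ has density at most $N^B$ with respect to $\pi^{\otimes N}$. Besides i.i.d.\ signals, this includes the hidden principal submatrix, in which $v$ is uniform among the Boolean vectors with $\lfloor\rho N\rfloor$ ones and $\pi$ is Bernoulli$(\rho)$.

Two questions organize the literature on \eqref{eq:model}.
\begin{enumerate}
\item How well can $v$ be estimated with unlimited computation?
\item How well can $v$ be estimated by an efficient algorithm?
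\end{enumerate}
The first is answered by the replica formula \cite{LM}. For the second, Lesieur, Krzakala and Zdeborov\'a \cite{LKZ} conjectured that approximate message passing (AMP) is optimal. For a small hidden submatrix this predicts a wide hard phase. Recovery of a positive fraction of the support is possible once $\lambda$ is a large multiple of $\sqrt{\rho^{-1}\log\rho^{-1}}$ \cite{GJS}, whereas message passing needs $\lambda\approx1/(\sqrt e\rho)$ \cite{DM,HWX}.

Gamarnik, Jagannath and Sen \cite{GJS} gave rigorous evidence for this phase. They proved an overlap gap property for the likelihood when $\lambda<\rho^{-\alpha}$ with $\alpha<2-\sqrt2$, and deduced a barrier for local Markov chains. The sharpest evidence today is that no polynomial in $A$ of degree $o(N)$ has smaller mean squared error than AMP \cite{MW,Li,FJSW}.

Algorithms, however, do not output the value of a polynomial. The spectral algorithm of \cite{GJS}, for example, computes an eigenvector, normalizes it and thresholds its entries. Bounds on the mean squared error say nothing about such procedures. The vector $F(A)$ could point towards $v$ with high probability while $\E|F(A)|^2$ is dominated by rare matrices on which it does not. We close this gap for polynomials whose degree is a small power of $N$.

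\subsection{Results}
We write $(\cdot,\cdot)$ for the Euclidean inner product and $|\cdot|$ for the Euclidean (Frobenius) norm of any array. Let $X\sim\pi$ and let $\xi$ be an independent standard Gaussian. Set
\[
q(\gamma)=\E\big[\E[X\mid\sqrt\gamma X+\xi]^2\big],\qquad
\gamma_{\AMP}=\inf\{\gamma>0:\lambda^2q(\gamma)<\gamma\},\qquad q_{\AMP}=q(\gamma_{\AMP}).
\]
For an i.i.d.\ signal with $\E X\ne0$, and $\lambda$ outside a countable set, $\gamma_{\AMP}$ is the smallest fixed point of state evolution, and AMP attains the error $\E X^2-q_{\AMP}$ per coordinate.

\begin{defn}
A \emph{threshold estimator} of degree $D$ and weight $w$ is a vector $\hat v$ with entries
\[
\hat v_i=\phi_i\big(\sgn p_{i1}(A),\dots,\sgn p_{in}(A)\big).
\]
Here $n$ is arbitrary, the $p_{i\alpha}$ are real polynomials of degree at most $D$, and $\phi_i:\{-1,0,1\}^n\to[-B,B]$ satisfies $|\phi_i(s)-\phi_i(s')|\le\sum_\alpha w_{i\alpha}1\{s_\alpha\neq s'_\alpha\}$ for some $w_{i\alpha}\ge0$ with $\sum_\alpha w_{i\alpha}\le w$.
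\end{defn}

An arbitrary $[-B,B]$-valued function of $n$ signs has weight $2Bn$. A polynomial or a rational function, clipped to $[-B,B]$, is a uniform limit of threshold estimators of weight $2B$. The normalized rank of $F_i(A)$ among $F_1(A),\dots,F_N(A)$ has weight $1$. Our main result is the following.

\begin{thm}\label{thm:main}
Fix $\pi$, $\lambda$ and $\varepsilon>0$. Each of the following holds with probability $1-o(1)$ as $N\to\infty$, where the $o(1)$ is uniform in the estimator.
\begin{enumerate}
\item If $F$ is an $N\times n$ matrix of polynomials of degree at most $N^{1/100}$, with $n$ arbitrary, then
\[
|F(A)^Tv|^2\le N(q_{\AMP}+\varepsilon)\,|F(A)|^2 .
\]
\item If $\hat v$ is a threshold estimator of degree and weight at most $N^{1/100}$, then
\[
|\hat v-v|^2\ge N(\E X^2-q_{\AMP}-\varepsilon).
\]
\end{enumerate}
\end{thm}

Nothing is assumed about the coefficients, the moments or the symmetry of the polynomials. By uniformity, randomized estimators are covered too. Both constants are exact in the i.i.d.\ setting described above, since polynomials of constant degree approximate AMP \cite{MW}. We deduce the theorem from a stronger statement: one vector, no more informative than the output of AMP, accounts for everything that these estimators know about $v$.

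\begin{thm}\label{thm:suff}
Fix $\pi$, $\lambda$ and $\varepsilon>0$. On an extension of the probability space there is a random $m\in[-B,B]^N$, with $|m|^2\le N(q_{\AMP}+\varepsilon)$ with probability $1-o(1)$, such that for $N$ large and all $F$ and $\hat v$ as in Theorem~\ref{thm:main},
\[
\prob\big(|F(A)^T(v-m)|>N^{2/5}|F(A)|\big)\le N^{-1/100},\qquad \E|(\hat v,v-m)|\le N^{1-1/900}.
\]
\end{thm}

For the hidden submatrix we obtain failure up to the threshold of \cite{DM,HWX}.

\begin{cor}\label{cor:sub}
Let $v$ be uniform among the Boolean vectors with $\lfloor\rho N\rfloor$ ones, and let $\lambda<\sqrt{1-\rho}/(\sqrt e\rho)$. Let $F$ be any vector of $N$ polynomials of degree at most $N^{1/100}$. With probability $1-o(1)$, the $\lfloor\rho N\rfloor$ largest coordinates of $F(A)$, with ties broken by index, contain at most a fraction $\sqrt{e\rho/(1-\rho)}+o(1)$ of the support of $v$.
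\end{cor}

Part (1) of Theorem~\ref{thm:main} applies to the power method for any matrix of polynomials, in any dimension. When there is a spectral gap, it applies to the eigenvector itself.

\begin{cor}\label{cor:spec}
Let $n\le\exp(N^{1/400})$. Let $M=M(A)$ be a symmetric $n\times n$ matrix and $U=U(A)$ an $N\times n$ matrix, both with polynomial entries of degree at most $N^{1/400}$. Let $z$ be a unit eigenvector of $M$ for an eigenvalue of largest modulus, and let $\hat v=Uz$. Let $\mathcal E$ be the event that the other $n-1$ eigenvalues have modulus less than $(1-N^{-1/400})\|M\|_{\op}$, that $M\ne0$, and that $|\hat v|\ge\|U\|_{\op}/n$. Then for every $\varepsilon>0$,
\[
\prob\big(\mathcal E\cap\{(\hat v,v)^2>N(q_{\AMP}+\varepsilon)|\hat v|^2\}\big)\to0 .
\]
\end{cor}

These results do not cover all polynomial time algorithms. The exponent $1/100$ is not optimized. We expect Theorem~\ref{thm:main} to hold for degree $o(N)$, but we do not prove this.

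\subsection{Comparison with existing results}
Low-degree lower bounds for estimation were introduced by Schramm and Wein \cite{SW}, and Sohn and Wein \cite{SoW} obtained the constant $1/\sqrt e$ for submatrices of vanishing density. Montanari and Wein \cite{MW} proved that AMP has the optimal mean squared error among polynomials of constant degree. Li \cite{Li} reached degree $o(N^{1/60})$, and Fu, Jones, Sohn and Wein \cite{FJSW} reached degree $o(N)$. These are the closest earlier results. All of them bound the mean squared error of the polynomial itself. For bounded priors and degree at most $N^{1/100}$, that bound follows from Theorem~\ref{thm:main} by clipping. Thus our class of estimators is much larger at a given degree, while \cite{FJSW} allows a much larger degree.

The difference between the two kinds of bounds is a recognized limitation of the low-degree method; see the survey \cite{Wein}. There are testing problems in which low-degree polynomials fail in the second moment sense and yet an eigenvalue succeeds \cite{BHJK}. Lower bounds against polynomial threshold functions are known for testing in non-Gaussian component analysis \cite{DKLP}, and \cite{HKK} derives statistical indistinguishability of certain statistics from low-degree bounds. To our knowledge, no earlier result determines the estimation error of polynomial threshold functions, or of normalized polynomials, in a hard phase.

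\subsection{Technical contributions}
The core of the paper treats a centered signal $u$ below the spectral threshold, observed through $\theta uu^T+G$ with $G$ a Gaussian matrix. We show that the direction of every polynomial of the observation is close to a function of the noise $G$ alone (Theorem~\ref{thm:dec}).

To this end we introduce a statistic $\Xi\ge1$, which measures how strongly the derivatives of the polynomial, of all orders, are aligned with $u$. The bound $\Xi=O(1)$ implies that $\Xi$ and the polynomial vary slowly with $u$. On slowly varying test functions, $u$ obeys the same integration by parts formula as a Gaussian signal, which cannot be estimated below the spectral threshold. This forces $\Xi$ to be close to $1$. Hence $\Xi$ avoids the interval $[2,3]$ with overwhelming probability. As the signal is turned on, $\Xi$ starts at $1$ and moves continuously, so it never crosses that interval. No moment of the polynomial is ever computed.

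Several ingredients come from elsewhere. The combination of a gap with a continuous path is the mechanism of overlap gap arguments for stable algorithms \cite{GJW}. The comparison of a polynomial with its derivatives is due to Kane \cite{Kane}, and normalizing by derivatives of all orders is in the spirit of \cite{KM,DKLP}. Our integration by parts formula uses cumulant expansions and resolvents as in \cite{KKP}. The reduction to a centered signal uses the conditioning technique of \cite{Bolt} and the orthogonalized queries of \cite{MWu}.

\subsection*{Outline}
Section~\ref{sec:main} proves the results above, assuming three statements. The first and main one, Theorem~\ref{thm:dec}, is proved in Section~\ref{sec:gap}, using an integration by parts formula established in Section~\ref{sec:ibp}. The reduction to a centered signal is carried out in Section~\ref{sec:amp}, and the estimate on small values of polynomials is proved in Appendix~\ref{app}.

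\section{Proof of the main theorem}\label{sec:main}
Let $\theta=\lambda/\sqrt N$ and $Y=\sqrt NA$. A \emph{standard GOE} is a matrix $G$ with the law of $\sqrt NW$. Let $\partial_{jl}$ denote the derivative in the direction $e_je_l^T+e_le_j^T$, so that $\E[G_{jl}f(G)]=\E\,\partial_{jl}f(G)$ for all $j,l$. Let $\nabla^rH$ be the array of all $\partial_{j_1l_1}\cdots\partial_{j_rl_r}H$. We fix
\[
D=\lfloor N^{1/100}\rfloor,\qquad L=N^{1/32},\qquad K=N^{3/10},\qquad \delta=N^{-1/5}L=N^{-27/160}.
\]
Constants $C,c>0$ depend only on $\pi,B,\lambda,\varepsilon$ and on the parameter $\kappa$ below, and $N$ is always large in terms of these.

Let $H$ be a polynomial of degree at most $D$ on symmetric matrices, with values in a Euclidean space of any finite dimension. Define
\[
\cN_H(Z)=\Big(\sum_{r=0}^DL^{-2r}|\nabla^rH(Z)|^2\Big)^{1/2}.
\]
If $H$ is not the zero polynomial, then $\cN_H>0$ everywhere. The next lemma says that $\cN_H$ is usually comparable to $|H|$.

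\begin{lem}\label{lem:kane}
For every symmetric $Z_0$, we have $\prob\big(\cN_H(Z_0+G)>2|H(Z_0+G)|\big)\le CN^{-9/800}\log N$.
\end{lem}

\begin{defn}
Let $\kappa<1$. A random vector $u\in[-2B,2B]^N$ is \emph{$\kappa$-subcritical} if its coordinates are independent, $|\E u|\le\log^4N$, and $\theta^2\sum_i\Var(u_i)^2\le\kappa$.
\end{defn}

\begin{thm}\label{thm:dec}
Let $u$ be $\kappa$-subcritical, let $G$ be an independent standard GOE, and let $Z=\theta uu^T+G$. For $H\not\equiv0$ of degree at most $D$, set $\bar H=\E[H(Z)/\cN_H(Z)\mid G]$. Then
\[
\prob\Big(\Big|\frac{H(Z)}{\cN_H(Z)}-\bar H\Big|>N^{-1/6}\Big)\le e^{-\log^6N}.
\]
\end{thm}

The last ingredient reduces \eqref{eq:model} to the subcritical case, after revealing a transcript $\cT$ of message passing.

\begin{prop}\label{prop:cond}
Fix $\varepsilon>0$. There is $\kappa<1$ for which $(v,Y)$ can be realized together with a random element $\cT$ and a standard GOE $G$ independent of $(v,\cT)$, as follows. There are functions of $\cT$, namely a vector $m\in[-B,B]^N$, a symmetric matrix $R$, an orthogonal projection $P^\perp$ and a product measure $\mathsf Q_\cT$ on $[-B,B]^N$, and there is a set $\cG$ of values of $\cT$, such that:
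\begin{enumerate}
\item[(a)] $Y=R+P^\perp(\theta uu^T+G)P^\perp$, where $u=v-m$.
\item[(b)] $\prob(\cT\notin\cG)\le e^{-\log^4N}$. For $\cT\in\cG$ we have $|m|^2\le N(q_{\AMP}+\varepsilon)$, and $v-m$ is $\kappa$-subcritical when $v\sim\mathsf Q_\cT$.
\item[(c)] Let $E$ be a measurable set of triples $(\cT,v,G)$. Suppose that for each $\cT\in\cG$ it has probability at most $e^{-\log^6N}$ when $v\sim\mathsf Q_\cT$ and $G$ is an independent standard GOE. Then $\prob(E)\le2e^{-\log^4N}$.
\end{enumerate}
\end{prop}

We defer the proofs of these three statements and deduce our results from them.

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Take $m$ from Proposition~\ref{prop:cond}, and let $Z=\theta uu^T+G$. To a polynomial $F$ of degree at most $D$ associate
\[
H(Z')=F\big((R+P^\perp Z'P^\perp)/\sqrt N\big).
\]
This is a polynomial in $Z'$ of degree at most $D$, determined by $\cT$, and $H(Z)=F(A)$. Let $\bar F=\bar F(\cT,G)$ be the vector $\bar H$ of Theorem~\ref{thm:dec}, computed with $v\sim\mathsf Q_\cT$. If $H\equiv0$, set $\bar F=0$. In all cases $|\bar F|\le1$.

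We apply Theorem~\ref{thm:dec} through part (c) of the proposition, and Lemma~\ref{lem:kane} conditionally on $(v,\cT)$. This shows that outside an event of probability $CN^{-9/800}\log N$, either $H\equiv0$ or
\begin{equation}\label{eq:key}
\cN_H(Z)\le2|F(A)|\qquad\text{and}\qquad\Big|\frac{F(A)}{\cN_H(Z)}-\bar F\Big|\le N^{-1/6}.
\end{equation}

Next, let $V$ be any $N\times n$ matrix with $|V|\le1$ that is a function of $(\cT,G)$. Fix $\cT\in\cG$ and $G$, and let $v\sim\mathsf Q_\cT$. Then $|V^Tu|$ has mean at most $\log^4N+B$. Changing $v_i$ changes it by at most $2B$ times the norm of the $i$th row of $V$. The bounded differences inequality and (c) give
\begin{equation}\label{eq:indep}
\prob\big(|V^Tu|>2\log^4N\big)\le2e^{-\log^4N}.
\end{equation}
Take $V=\bar F$ and use \eqref{eq:key} and $|u|\le2B\sqrt N$. With probability at least $1-N^{-1/100}$,
\[
|F(A)^Tu|\le2|F(A)|\big(2\log^4N+2BN^{1/3}\big)\le N^{2/5}|F(A)|.
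\]

For a real polynomial $p$, \eqref{eq:key} implies $\sgn p(A)=\sgn\bar p$, and this equality also holds when $H\equiv0$. Given a threshold estimator, let $\bar v_i=\phi_i(\sgn\bar p_{i1},\dots,\sgn\bar p_{in})$. Then
\[
\E|\hat v_i-\bar v_i|\le\sum_\alpha w_{i\alpha}\prob\big(\sgn p_{i\alpha}(A)\ne\sgn\bar p_{i\alpha}\big)\le CN^{-1/800}\log N.
\]
Since $\bar v$ is a function of $(\cT,G)$, \eqref{eq:indep} with $V=\bar v/(B\sqrt N)$ gives $\E|(\bar v,u)|\le C\sqrt N\log^4N$. Hence $\E|(\hat v,u)|\le CN^{1-1/800}\log N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Theorem~\ref{thm:suff} with $\varepsilon/2$. Part (1) follows from $|F^Tv|\le|F||m|+|F^T(v-m)|$. For part (2), write
\[
|\hat v-v|^2=|v|^2-|m|^2+|\hat v-m|^2-2(\hat v,v-m).
\]
By Hoeffding's inequality and the density bound, $|v|^2/N\to\E X^2$ in probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
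Take $B=1$. The law of $v$ has density $O(\sqrt N)$ with respect to the Bernoulli product measure. Let $\ell$ be the likelihood ratio of $X=1$ to $X=0$ in the scalar channel. The posterior mean is at most $\rho\ell/(1-\rho)$, and $\E[\ell\mid X=1]=e^\gamma$. Thus $q(\gamma)\le\rho^2e^\gamma/(1-\rho)$. It follows that $\lambda^2q(1)<1$, so $\gamma_{\AMP}\le1$ and $q_{\AMP}\le e\rho^2/(1-\rho)$.

Let $r_i$ be the fraction of coordinates ranked above $i$. It is a function of weight $1$ of the signs of $F_j-F_i$, $j\le N$. Let $\hat v_i=\min\{1,(1-N^{1/100}(r_i-\rho))_+\}$. This threshold estimator agrees with the indicator of the selected set on all but $o(N)$ coordinates. By Theorem~\ref{thm:suff}, with high probability
\[
(\hat v,v)\le|\hat v||m|+o(N)\le N\sqrt{\rho(q_{\AMP}+\varepsilon)}+o(N).
\]
Divide by $\rho N$ and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spec}]
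Let $F=UM^\ell$ with $\ell=\lfloor N^{3/400}/2\rfloor$, so that $\deg F\le N^{1/100}$. On $\mathcal E$, the matrix $F/\|M\|_{\op}^\ell$ differs from $\pm\hat vz^T$ by a matrix of norm at most $n^{3/2}\exp(-N^{1/200}/3)|\hat v|=o(|\hat v|)$. Apply Theorem~\ref{thm:main}(1) with $\varepsilon/2$.
\end{proof}

\section{From a gap to decoupling}\label{sec:gap}
In this section we prove Theorem~\ref{thm:dec}. Fix $H\not\equiv0$.

\subsection{A norm adapted to the signal}
Let $\cK$ be the space of polynomials of degree at most $D$ with values in the same space as $H$, with the Euclidean norm $\|f\|=\cN_f(0)$. Set $J(Z)=H(Z+\cdot)\in\cK$. Then $\|J(Z)\|=\cN_H(Z)$, and evaluation at $0$ is a contraction that sends $J(Z)$ to $H(Z)$.

Let $S_{jl}$ be the operator $\partial_{jl}$ on $\cK$, so that $\partial_{jl}J=S_{jl}J$. These operators commute, any product of $D+1$ of them is zero, and $\sum_{j,l}\|S_{jl}f\|^2\le L^2\|f\|^2$. For $a\in\R^N$ put $S_j(a)=\sum_la_lS_{jl}$ and
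\[
\Phi_af=\bigoplus_{r=0}^D(KL)^{-r}\big(S_{j_1}(a)\cdots S_{j_r}(a)f\big)_{j_1,\dots,j_r\le N},\qquad\|f\|_a=\|\Phi_af\|\ge\|f\|.
\]
The norm of an array with entries in $\cK$ is the square root of the sum of the squared norms of its entries. We have
\begin{equation}\label{eq:norms}
\sum_{j,l}\|S_{jl}f\|_a^2\le L^2\|f\|_a^2,\qquad
\sum_j\|S_j(a)f\|_a^2\le(KL)^2\|f\|_a^2,\qquad
\|\nabla_a^p\Phi_af\|\le\Big(\frac DK\Big)^p\|f\|_a.
\end{equation}
The first bound follows by commuting $S_{jl}$ to the left. The second follows by shifting the index $r$, since the term of order $D+1$ vanishes. For the third, the $r$th component of $\nabla_a^p\Phi_af$ is a sum of at most $r^p$ arrays. In each of them, $p$ of the factors $S_j(a)$ are replaced by factors $S_{ji}$ with new free indices $i$. Each such array has norm at most $K^{-p}$ times that of the $(r-p)$th component of $\Phi_af$.

For $a,b\in\R^N$ and a symmetric matrix $G$, let $J_b=J(\theta bb^T+G)$ and
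\[
\Xi(a,b)=\|J_b\|_a^2\big/\|J_b\|^2\ge1 .
\]

\begin{lem}\label{lem:der}
Let $u\in\R^N$ and $G$ be such that $\Xi(u,u)\le4$. At the point $(u,u)$, for $1\le p\le6$,
\[
|\nabla^p_{(a,b)}\Xi|\le C\delta^p\qquad\text{and}\qquad|\nabla_a^p\Xi|\le C(D/K)^p.
\]
\end{lem}
\begin{proof}
We have $\partial_{b_j}J_b=\theta S_j(b)J_b$ and $\partial_{b_l}S_j(b)=S_{jl}$. Hence $\nabla_b^pJ_b$ is a sum of boundedly many arrays. Each is obtained by applying to $J_b$, for some $r$, a product of $p-2r$ factors $\theta S_j(b)$ and $r$ factors $\theta S_{jl}$, with $p$ free indices in total. Note that $\theta KL=\lambda\delta$, that $\theta L\le C\delta^2$ and that $D/K\le\delta$.

By \eqref{eq:norms}, at $a=b=u$ every derivative array of $\Phi_aJ_b$ of order $p\le6$ therefore has norm at most $C\delta^p\|J_u\|_u\le2C\delta^p\|J_u\|$. For derivatives in $a$ alone, $\delta$ can be replaced by $D/K$. The same bounds hold for $J_b$, which is the component $r=0$. The lemma follows from the product and chain rules applied to $\|\Phi_aJ_b\|^2/\|J_b\|^2$, because the Frobenius norm is submultiplicative under tensor products and contractions.
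\end{proof}

\subsection{The gap}
We use the following integration by parts formula, proved in Section~\ref{sec:ibp}. Let $g(a,Z)\in\R^N$ be a smooth function of $a\in\R^N$ and of a symmetric matrix $Z$. Write $g[u]=g(u,\theta uu^T+G)$, and let $d_j$ be the derivative of $u\mapsto g[u]$ in $u_j$, with $G$ fixed. Let $u^{j,s}$ be $u$ with its $j$th coordinate replaced by $s$.

\begin{prop}\label{prop:ibp}
Let $u$ be $\kappa$-subcritical and let $G$ be an independent standard GOE. Suppose that, for $a\in[-2B,2B]^N$, we have $|g|\le1$ and the first derivatives of $g$ are bounded. Then
\[
|\E(u,g[u])|\le C\,\E\Big[N^{1/10}|g|+\sqrt N|\nabla_ag|+\sum_{j=1}^N\Big(\sum_{n=2}^4|d_j^ng[u]|+\sup_{|s|\le2B}|d_j^5g[u^{j,s}]|\Big)\Big]+e^{-N^{1/6}},
\]
where $g$ and $\nabla_ag$ are evaluated at $(u,\theta uu^T+G)$.
\end{prop}

Set $k=\lceil\log^8N\rceil$.

\begin{prop}\label{prop:gap}
If $u$ is $\kappa$-subcritical, then $\prob(2\le\Xi(u,u)\le3)\le3^{-k}$.
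\end{prop}
\begin{proof}
Fix a smooth $\psi_0:\R\to[0,1]$ that equals $1$ on $[2,3]$ and is supported in $[3/2,7/2]$. Let $\psi=\psi_0(\Xi)$ and $g=\psi^k\nabla_a\Xi$. This is a smooth function of $a$ and $Z=\theta bb^T+G$. Its first derivatives are bounded, by \eqref{eq:norms}. The $r$th term of $\|J_b\|_a^2$ is homogeneous of degree $2r$ in $a$. Euler's identity gives $(a,\nabla_a\Xi)\ge2(\Xi-1)$, and therefore
\[
(u,g[u])\ge\psi^k.
\]

By Lemma~\ref{lem:der}, at every point $a=b=u\in\R^N$,
\[
|g|\le C\psi^k\frac DK,\qquad|\nabla_ag|\le Ck\psi^{k-1}\frac{D^2}{K^2},\qquad
\Big(\sum_j|d_j^ng|^2\Big)^{1/2}\le Ck^5\psi^{k-5}\delta^{n+1}\quad(n\le5).
\]
For the last bound, note that $d_j=\partial_{a_j}+\partial_{b_j}$, so $(d_j^ng)_j$ is a sum of $2^n$ subarrays of $\nabla^n_{(a,b)}g$. The lemma also shows that $u\mapsto\psi_0(\Xi(u,u))$ is $C\delta$-Lipschitz on all of $\R^N$. Its value at $u^{j,s}$ is thus at most $\psi+C\delta$.

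We insert these bounds in Proposition~\ref{prop:ibp}, using Cauchy--Schwarz in $j$ for $2\le n\le4$. The result is
\[
\E\psi^k\le Ck^5\Big(\frac{N^{1/10}D}K+\frac{\sqrt ND^2}{K^2}+\sqrt N\delta^3+N\delta^6\Big)\E(\psi+C\delta)^{k-5}+e^{-N^{1/6}}.
\]
The four terms in parentheses are at most $N^{-0.19}$, $N^{-0.08}$, $N^{-1/160}$ and $N^{-1/80}$. With $y=(\E\psi^k)^{1/k}$, Minkowski's inequality gives
\[
y^k\le N^{-1/200}(y+C\delta)^{k-5}+e^{-N^{1/6}}.
\]
Suppose that $y\ge1/3$. Since $k\delta\to0$, we then have $(y+C\delta)^{k-5}\le2\cdot3^5y^k$. This yields $y^k\le2e^{-N^{1/6}}<3^{-k}$, a contradiction. So $y<1/3$, and $\prob(\psi=1)\le3^{-k}$.
\end{proof}

\begin{cor}\label{cor:nocross}
If $u$ is $\kappa$-subcritical, then $\prob(\Xi(u,u)>3)\le(N+1)3^{-k}$.
\end{cor}
\begin{proof}
The function $s\mapsto\Xi(su,su)$ equals $1$ at $s=0$. By Lemma~\ref{lem:der}, its derivative is at most $C\delta\sqrt N$ in absolute value wherever the function is at most $4$. If it exceeds $3$ at $s=1$, it takes the value $5/2$ somewhere. It then lies in $[2,3]$ at some $s\in\{0,1/N,\dots,1\}$. Each $su$ is $\kappa$-subcritical, so Proposition~\ref{prop:gap} and a union bound conclude the proof.
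\end{proof}

\subsection{Proof of Theorem~\ref{thm:dec}}
Let $\hat J_u=J_u/\|J_u\|$ and
\[
\Delta^2=\sum_j\sup_{|s|\le2B}\|\hat J_{u^{j,s}}-\hat J_u\|^2\le4N.
\]
With $b=s-u_j$, Taylor's formula for polynomials reads
\[
J_{u^{j,s}}=e^{T_j}J_u,\qquad T_j=\theta bS_j(u)+\tfrac12\theta b^2S_{jj}.
\]
By \eqref{eq:norms}, $\sum_j\sup_s\|T_jf\|_u^2\le C\delta^2\|f\|_u^2$ for all $f$. In particular each $T_j$ has operator norm at most $1$ for $\|\cdot\|_u$, and so $\|J_{u^{j,s}}-J_u\|\le2\|T_jJ_u\|_u$. Since $\|\hat J_{u^{j,s}}-\hat J_u\|\le2\|J_{u^{j,s}}-J_u\|/\|J_u\|$, we obtain $\Delta^2\le C\delta^2\,\Xi(u,u)$. For $p=k/\log N$, Corollary~\ref{cor:nocross} now gives
\[
\|\Delta\|_{L^p}\le C\delta+2\sqrt N\big((N+1)3^{-k}\big)^{1/p}\le C\delta.
\]

We use the moment form of the Efron--Stein inequality \cite[Theorem 15.5]{BLM}. It states that if $\chi$ is a function of independent variables, $\chi_j$ is obtained by resampling the $j$th one, and $p\ge2$, then
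\[
\|(\chi-\E\chi)_+\|_{L^p}\le C\sqrt p\,\Big\|\Big(\sum_j\E'(\chi-\chi_j)_+^2\Big)^{1/2}\Big\|_{L^p},
\]
where $\E'$ averages over the resampled variable. Apply this conditionally on $G$ to $\chi=\|\hat J_u-\E[\hat J_u\mid G]\|$. The sum on the right is at most $\Delta^2$. The usual Efron--Stein inequality, applied to each coordinate of $\hat J_u$, gives $\E[\chi^2\mid G]\le\E[\Delta^2\mid G]$. Hence $\|\chi\|_{L^p}\le C\sqrt p\,\delta$. As $27/160>1/6$, Markov's inequality gives $\prob(\chi>N^{-1/6})\le e^{-p}\le e^{-\log^6N}$. Evaluation at $0$ completes the proof. \qed

\section{Integration by parts below the spectral threshold}\label{sec:ibp}
Here we prove Proposition~\ref{prop:ibp}. Let $\sigma_i=\Var(u_i)$, $\Sigma=\operatorname{diag}(\sigma_i)$ and $s_0=\tr\Sigma$. Define
\[
M=I+\theta^2s_0\Sigma-\theta\Sigma^{1/2}G\Sigma^{1/2},\qquad
\Psi=\Sigma^{1/2}M^{-1}\Sigma^{1/2},\qquad
\Gamma=I-\theta^2s_0\Psi+\theta G\Psi .
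\]
When $M$ is invertible, direct computation gives
\begin{equation}\label{eq:alg}
\Sigma\Gamma=\Psi,\qquad\sum_j\partial_{jl}\Psi_{ji}=\theta\big((\tr\Psi)\Psi+\Psi^2\big)_{li}.
\end{equation}

\begin{lem}\label{lem:res}
There is a $CN^{-1/2}$-Lipschitz function $\omega(G)\in[0,1]$ with $\prob(\omega\ne1)\le e^{-cN}$, such that $\|\Psi\|_{\op}+\|\Gamma\|_{\op}\le C$ wherever $\omega>0$. Moreover,
\[
\prob\big(\theta^2|\omega\tr\Psi-s_0|>N^{-2/5}\big)\le2e^{-cN^{1/5}}.
\]
\end{lem}
\begin{proof}
We first show that $M$ is positive definite. For a unit vector $y$ write $a=\Sigma^{1/2}y$. The increments of the process $(a,Ga)$ are dominated by those of $2|a|(\xi,a)$, where $\xi$ is a standard Gaussian vector. Indeed,
\[
4\big||a|a-|a'|a'\big|^2-2|aa^T-a'a'^T|^2=2(|a|^2-|a'|^2)^2+4\big(|a||a'|-(a,a')\big)^2.
\]
The Sudakov--Fernique inequality for processes with equal means \cite[Theorem 2.2.3]{AT} gives
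\[
\E\lambda_{\max}(I-M)\le\E\max_{|y|=1}\big\{2\theta|a|(\xi,a)-\theta^2s_0|a|^2\big\}.
\]
For a small constant $\epsilon>0$ let $\tau_i=1-\epsilon^2-\epsilon\sigma_i$. We have $2\theta|a|(\xi,a)\le\theta^2|a|^2\sum_i\sigma_i\xi_i^2/\tau_i+\sum_i\tau_iy_i^2$. The expression in braces is therefore at most
\[
1-\epsilon^2+|a|^2\Big[\theta^2\sum_i\sigma_i\Big(\frac{\xi_i^2}{\tau_i}-1\Big)-\epsilon\Big].
\]
The bracket has mean at most $-(1-\kappa)\epsilon+C\epsilon^2<0$ and variance $O(1/N)$. Hence $\E\lambda_{\min}(M)\ge\epsilon^2-O(N^{-1/2})$. By Gaussian concentration, $\lambda_{\min}(M)\ge\epsilon^2/2$ and $\|G\|_{\op}\le3\sqrt N$ outside an event of probability $e^{-cN}$. Let $\omega$ be the product of piecewise linear cutoffs in $\lambda_{\min}(M)$ and $\|G\|_{\op}/\sqrt N$, equal to $1$ on this set and to $0$ if $\lambda_{\min}(M)\le\epsilon^2/4$ or $\|G\|_{\op}\ge4\sqrt N$. This proves the first assertion.

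The function $\omega\tr\Psi$ is $C\sqrt N$-Lipschitz. By Gaussian concentration, it suffices to show that
\[
\alpha=\theta^2\big(s_0-\E[\omega\tr\Psi]\big)
\]
is $O(N^{-1/2})$. Let $\beta_j=\E[\omega\Gamma_{jj}]$, so that $\E[\omega\Psi_{jj}]=\sigma_j\beta_j$. Integrate by parts in the term $\theta(G\Psi)_{jj}$ of $\Gamma_{jj}$. Derivatives of $\omega$ contribute an exponentially small amount. Using \eqref{eq:alg} and the concentration of $\omega\tr\Psi$, we get
\[
\beta_j=1-\alpha\sigma_j\beta_j+O(N^{-1/2}).
\]
Multiply by $\theta^2\sigma_j$ and sum over $j$ to obtain $\alpha(1-\theta^2\sum_j\sigma_j^2\beta_j)=O(N^{-1/2})$. If $|\alpha|\le\alpha_0$ for a small constant $\alpha_0$, then $\theta^2\sum_j\sigma_j^2\beta_j\le(1+\kappa)/2$, and so $|\alpha|\le CN^{-1/2}$. All these estimates are uniform when $\theta$ is replaced by any $\theta'\in[0,\theta]$. The quantity $\alpha$ is continuous in $\theta'$ and vanishes at $\theta'=0$. Hence $|\alpha|\le CN^{-1/2}$ throughout.
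\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ibp}]
Let $\mu=\E u$. The linear functional $h\mapsto\E[(u_j-\mu_j)h(u_j)]-\sigma_j\E h'(u_j)$ vanishes on affine functions. It is therefore bounded by $C\sup_{|s|\le2B}|h''(s)|$. Expanding $h''$ around $u_j$ and averaging, it is bounded by
\[
C\sum_{n=2}^4\E|h^{(n)}(u_j)|+C\sup_{|s|\le2B}|h^{(5)}(s)|.
\]
Apply this to $h=\omega\,(\Gamma g[u])_j$, conditionally on $G$ and on the other coordinates of $u$, and sum over $j$. Since $\Sigma\Gamma=\Psi$ and the rows of $\omega\Gamma$ have bounded norm,
\begin{equation}\label{eq:stein}
\E\big[\omega(u-\mu,\Gamma g)\big]=\sum_{j,i}\E\big[\omega\Psi_{ji}\,d_jg_i\big]+\mathrm{Rem}.
\end{equation}
Here $|\mathrm{Rem}|$ is at most $C$ times the expected sum over $j$ in the statement.

Now $d_j=\partial_{a_j}+\theta\sum_lu_l\partial_{jl}$. The terms with $\partial_{a_j}$ contribute at most $C\sqrt N\,\E|\nabla_ag|$, because $|\omega\Psi|\le C\sqrt N$. For the other terms we integrate by parts in $G$ and use \eqref{eq:alg}:
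\[
\theta\sum_{j,l,i}\E\big[\omega\Psi_{ji}u_l\partial_{jl}g_i\big]
=\E\big[\omega\big(u,\{\theta G\Psi-\theta^2(\tr\Psi)\Psi-\theta^2\Psi^2\}g\big)\big]+O(e^{-cN}).
\]
The error comes from derivatives of $\omega$. Move this term to the left side of \eqref{eq:stein}. By the definition of $\Gamma$,
\[
\Gamma-\theta G\Psi+\theta^2(\tr\Psi)\Psi+\theta^2\Psi^2=I+\theta^2(\tr\Psi-s_0)\Psi+\theta^2\Psi^2.
\]
By Lemma~\ref{lem:res}, outside an event of probability $Ce^{-cN^{1/5}}$ we have $\omega=1$, and this matrix is within $CN^{-2/5}$ of $I$ in operator norm. Replacing it by $I$, and $\omega$ by $1$, thus costs at most $CN^{1/10}\E|g|+C\sqrt Ne^{-cN^{1/5}}$. Finally, $|\omega(\mu,\Gamma g)|\le C|g|\log^4N$.
\end{proof}

\section{Removing the mean via message passing}\label{sec:amp}
In this section we prove Proposition~\ref{prop:cond}. Let $\pi_{h,\gamma}(dx)\propto e^{hx-\gamma x^2/2}\pi(dx)$, and let $\eta(h,\gamma)$ be its mean. The function $\eta$ is Lipschitz, and $\partial_h\eta$ is the variance of $\pi_{h,\gamma}$. The function $q$ is smooth and nondecreasing, and by \cite{GWSV}
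\[
q'(\gamma)=\E\big[\partial_h\eta(\gamma X+\sqrt\gamma\xi,\gamma)^2\big].
\]

Let $\gamma_1>0$ be a regular value of $\gamma\mapsto\gamma-\lambda^2q(\gamma)$. By Sard's theorem it can be taken arbitrarily small. Let $\gamma_*$ be the smallest fixed point of $T(\gamma)=\gamma_1+\lambda^2q(\gamma)$. Then $\lambda^2q'(\gamma_*)<1$, and the iterates of $T$ started at $\gamma_1$ increase to $\gamma_*$. By the definition of $\gamma_{\AMP}$, we can choose $\gamma_1$ so small that $q(\gamma_*)<q_{\AMP}+\varepsilon/2$. Fix an interval $\mathcal I$ centered at $\gamma_*$ on which $q\le q_{\AMP}+\varepsilon/2$ and $\lambda^2q'\le\kappa_0<1$. Set $\kappa=(1+\kappa_0)/2$, $t=\lceil\log^2N\rceil$ and $b=\log^3N$.

\subsection{The transcript}
Let $\xi_0,\dots,\xi_t$ be standard Gaussian vectors, let $\zeta_1,\dots,\zeta_t$ be standard Gaussian variables, and let $G$ be a standard GOE. Take all of these to be independent of each other and of $v$. Put $a_0=\sqrt{\gamma_1}$ and $y_0=a_0v+\xi_0$. For $1\le s\le t+1$ define
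\[
\gamma_s=\sum_{r<s}a_r^2,\qquad h_s=\sum_{r<s}a_ry_r,\qquad m_s=\big(\eta(h_{s,i},\gamma_s)\big)_{i\le N}.
\]
For $s\le t$, choose by a fixed measurable rule a unit vector $w_s$, orthogonal to $w_1,\dots,w_{s-1}$, such that $m_s\in\operatorname{span}(w_1,\dots,w_s)$. Then set
\begin{equation}\label{eq:true}
n_s=\lfloor(v,w_s)\rfloor,\qquad a_s=\theta n_s,\qquad y_s=\theta(v,w_s)v+\xi_s.
\end{equation}
Let $\cT$ consist of all the $y_s$, $n_s$ and $\zeta_s$. Let $P_s^\perp$ be the projection onto $\{w_1,\dots,w_s\}^\perp$. Define $P^\perp=P_t^\perp$, $m=m_t$, $\mathsf Q_\cT=\bigotimes_i\pi_{h_{t+1,i},\gamma_{t+1}}$, and
\[
R=\sum_{s=1}^t\Big[w_s(P_s^\perp y_s)^T+(P_s^\perp y_s)w_s^T+\big((w_s,y_s)+\zeta_s\big)w_sw_s^T\Big],\qquad
Y=R+P^\perp(\theta vv^T+G)P^\perp.
\]

We check that $(v,Y)$ has the required law. The signal part of the $s$th term of $R$ is
\[
\theta\big(P_{s-1}^\perp vv^TP_{s-1}^\perp-P_s^\perp vv^TP_s^\perp\big),
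\]
so the signal parts of $Y$ add up to $\theta vv^T$. Given $v$ and the first $s-1$ steps, the noise part of the $s$th term is distributed as the first row and column of a standard GOE on the range of $P_{s-1}^\perp$, in a basis starting with $w_s$. By backward induction on $s$, the total noise is a standard GOE independent of $v$. Since $P^\perp m=0$, part (a) follows.

\subsection{Change of measure}
There are at most $(2B\sqrt N+2)^t$ possible sequences $\mathbf n=(n_1,\dots,n_t)$. For each of them, let $\Q_{\mathbf n}$ be the law of the same construction with three changes: $v\sim\pi^{\otimes N}$, the $n_s$ are the given constants, and $y_s=a_sv+\xi_s$. Let $\mathcal C$ be the event that $n_s=\lfloor(v,w_s)\rfloor$ for all $s$. We claim that for every event $E$ in the variables $(\cT,v,G)$,
\begin{equation}\label{eq:transfer}
\prob(E)\le e^{\log^4N}\max_{\mathbf n}\Q_{\mathbf n}(E\cap\mathcal C)^{1/2}.
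\end{equation}

Indeed, on the event that \eqref{eq:true} produces $\mathbf n$, the density of $\prob$ with respect to $\Q_{\mathbf n}$ is at most
\[
N^B1_{\mathcal C}\prod_{s=1}^te^{(\beta_s,\xi_s)-|\beta_s|^2/2},\qquad\beta_s=\big(\theta(v,w_s)-a_s\big)v.
\]
On $\mathcal C$ we have $|\beta_s|\le\theta|v|\le\lambda B$, so we may replace $\beta_s$ by $\beta_s1\{|\beta_s|\le\lambda B\}$. This vector is determined by $v$ and the earlier steps. The product then has second moment at most $e^{\lambda^2B^2t}$. Cauchy--Schwarz and a sum over $\mathbf n$ give \eqref{eq:transfer}.

Under $\Q_{\mathbf n}$, the rows $(v_i,y_{0,i},\dots,y_{t,i})$ are i.i.d. Given $y_0,\dots,y_{s-1}$, the vector $v$ has law $\bigotimes_i\pi_{h_{s,i},\gamma_s}$, with mean $m_s$. In particular its law given $\cT$ is $\mathsf Q_\cT$. Thus (c) follows from (b) and \eqref{eq:transfer}, and it remains to prove (b).

\subsection{Convergence of the iteration}
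Let $\sigma_{s,i}=\partial_h\eta(h_{s,i},\gamma_s)$. Outside an event of $\Q_{\mathbf n}$-probability $Ct^2e^{-cb^2}$, the following hold:
\begin{align}
|(v-m_s,w_r)|&\le b&&(r\le s\le t),\label{eq:c1}\\
\big||m_s|^2-Nq(\gamma_s)\big|+\Big|\sum_i\sigma_{s,i}^2-Nq'(\gamma_s)\Big|&\le b\sqrt N&&(s\le t+1),\label{eq:c2}\\
|m_{s+1}-m_s|^2&\le N\big(q(\gamma_{s+1})-q(\gamma_s)\big)+a_s^2b\sqrt N&&(s\le t).\label{eq:c3}
\end{align}
The first bound is Hoeffding's inequality given $y_0,\dots,y_{s-1}$, which determine $w_1,\dots,w_s$. The second is Hoeffding's inequality for the i.i.d.\ rows. The third is Bernstein's inequality. Indeed, $m_{s+1,i}-m_{s,i}$ is a martingale increment with second moment $q(\gamma_{s+1})-q(\gamma_s)$, and it is bounded by $C|a_s|(1+|\xi_{s,i}|)$.

By \eqref{eq:transfer}, these bounds also hold under $\prob$, outside an event of probability $e^{-\log^4N}$. Assume that they hold. By \eqref{eq:true} and \eqref{eq:c1}, $|n_r-(m_s,w_r)|\le b+1$ for $r\le s\le t$. Since $m_s$ lies in the span of $w_1,\dots,w_s$, we get $\sum_{r\le s}n_r^2=|m_s|^2+O(tb\sqrt N)$. With \eqref{eq:c2} this gives
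\[
\gamma_{s+1}=T(\gamma_s)+O(tbN^{-1/2}),\qquad1\le s\le t.
\]
The map $T$ sends $\mathcal I$ into a strictly smaller concentric interval. Hence there is a constant $s_1$ such that $\gamma_s\in\mathcal I$ for $s_1\le s\le t+1$.

For $s_1\le s\le t$ we have $\gamma_{s+1}-\gamma_s=\lambda^2n_s^2/N$, so \eqref{eq:c3} gives $|m_{s+1}-m_s|\le\sqrt\kappa\,|n_s|$. As $w_{s+1}$ is orthogonal to $m_s$,
\[
|n_{s+1}|\le|(m_{s+1}-m_s,w_{s+1})|+b+1\le\sqrt\kappa\,|n_s|+b+1\qquad(s_1\le s<t).
\]
Since $|n_{s_1}|\le C\sqrt N$ and $t\ge\log^2N$, it follows that $|n_t|\le Cb$. Together with \eqref{eq:c2}, we conclude that
\[
|m_{t+1}-m_t|\le\log^4N,\qquad\theta^2\sum_i\sigma_{t+1,i}^2\le\kappa,\qquad|m_t|^2\le N(q_{\AMP}+\varepsilon).
\]
Let $\cG$ be the set of transcripts satisfying these three inequalities. Under $\mathsf Q_\cT$, the vector $v-m$ has mean $m_{t+1}-m_t$ and independent coordinates of variances $\sigma_{t+1,i}$. This proves (b). \qed

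\appendix
\section{Small values of polynomials}\label{app}
For completeness we prove Lemma~\ref{lem:kane}, adapting the rotation argument of \cite{Kane} to vector valued polynomials. After a translation we may assume $Z_0=0$. We claim that for every polynomial $H$ of degree at most $D$ and every $\Lambda\ge2$,
\begin{equation}\label{eq:kane}
\prob\big(|\nabla H(G)|>\Lambda|H(G)|\big)\le CD\Lambda^{-1}\log\Lambda.
\end{equation}
Apply this to $\nabla^rH$ for $0\le r<D$, with $\Lambda=L/2$. Outside an event of probability $CD^2L^{-1}\log L$, we get $|\nabla^rH|\le(L/2)^r|H|$ for all $r$, and hence $\cN_H\le2|H|$. Since $D^2/L\le N^{-9/800}$, the lemma follows.

To prove \eqref{eq:kane}, let $G'$ be an independent standard GOE and $\zeta$ an independent standard Gaussian vector. Set
\[
f(\alpha)=\big(\zeta,H(G\cos\alpha+G'\sin\alpha)\big).
\]
This is a trigonometric polynomial of degree at most $D$. Unless it vanishes identically, there are at most $2D$ complex numbers $z_j$ such that $|f'/f|\le D+\sum_j|e^{i\alpha}-z_j|^{-1}$. For every $z$ we have $\int_0^{2\pi}\min\{\Lambda,|e^{i\alpha}-z|^{-1}\}\,d\alpha\le C\log\Lambda$. By Markov's inequality, the set $\{\alpha:|f'|>\Lambda|f|\}$ has measure at most $CD\Lambda^{-1}\log\Lambda$. The law of $(f(\alpha),f'(\alpha))$ does not depend on $\alpha$, by rotation invariance. Therefore
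\[
\prob\big(|f'(0)|>\Lambda|f(0)|\big)\le CD\Lambda^{-1}\log\Lambda.
\]

Given $G$, the variable $f(0)$ is Gaussian with variance $|H(G)|^2$, and $f'(0)$ is a bilinear Gaussian form with variance $\frac12|\nabla H(G)|^2$. By the Paley--Zygmund and Chebyshev inequalities, there is an absolute constant $c>0$ such that $|f'(0)|\ge c|\nabla H(G)|$ and $|f(0)|\le|H(G)|/c$ hold together with conditional probability at least $c$. On the event in \eqref{eq:kane}, we thus have $|f'(0)|>c^2\Lambda|f(0)|$ with conditional probability at least $c$. This proves \eqref{eq:kane} when $c^2\Lambda\ge2$, and for smaller $\Lambda$ the bound is trivial. \qed

\end{document}
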